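# A short proof of Volk's theorem on persistent massive attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volk constructed, for every compact manifold $M$ and every $m\ge3$, a $C^1$-open set of $m$-fold self-coverings of $S^1\times M$ with a massive attractor. This is an attractor that is the closure of a connected open set and the support of an ergodic SRB measure. We give a short, self-contained proof. It uses no solenoid extension, invariant manifold theory or persistence theorem for skew products. It also covers the case $m=2$, which Volk left open.

## 1. Introduction

### Statement

Let $M$ be a compact manifold of dimension $d\ge1$, possibly with boundary. Let $S^1=\mathbb R/\mathbb Z$ and $X=S^1\times M$. Denote by $C^1(X)$ the space of $C^1$ $m$-fold self-coverings of $X$, with the $C^1$ topology.

A *region* is the closure of a non-empty connected open set. A region $D$ is *trapping* for $F$ if $F(D)\subset\operatorname{int}D$. Its *maximal attractor* is $A=\bigcap_{n\ge0}F^n(D)$. The *basin* of an invariant probability measure $\mu$ is the set of $z$ such that
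$$\frac1n\sum_{j<n}\psi(F^jz)\to\int\psi\,d\mu\qquad\text{for every continuous }\psi .$$
An attractor $A\ne X$ is *massive* if it is a region and is the support of an ergodic measure whose basin contains Lebesgue almost every point of $D$.

**Theorem.** *Let $m\ge2$. There are a non-empty open set $\mathcal O\subset C^1(X)$ and a region $D\neq X$ such that, for every $F\in\mathcal O$, the region $D$ is trapping and its maximal attractor $A$ has the following properties.*

* *(a) $A$ is a region.*
* *(b) $A$ is the support of an ergodic invariant probability measure. In particular, $F|_A$ is transitive.*
* *(c) If $F$ is $C^{1+\alpha}$ for some $\alpha>0$, this measure can be chosen so that its basin contains Lebesgue almost every point of $D$. Thus $A$ is massive.*

For $m\ge3$ this is the main theorem of Volk [V], with two conventions from his introduction made explicit.

First, attraction concerns almost every point, so his inclusion of $D$ in the basin is understood modulo a null set. This is necessary, since in his example $D$ contains a fixed point.

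Second, he considers "only the systems which are at least $C^{1+\alpha}$", with the $C^1$ topology. This is also necessary: the Appendix shows that every $C^1$-neighbourhood of his example, or of ours, contains a $C^1$ covering with no massive attractor. Our set $\mathcal O$ does not depend on $\alpha$ or on any Hölder bound.

### Previous work

In dimension two, robust attractors with interior were found by Viana [Vi] (see [AV]) and by Bamón, Kiwi, Rivera-Letelier and Urzúa [BKRU], who studied Tsujii's fat solenoidal attractors [T].

The only proof I know of the statement in all dimensions is Volk's. It runs as follows.

1. Cover a box by its images under two affine contractions that permute the axes (see also [HN]).
2. Take high roots of these maps in the affine group, and rebuild the covered set.
3. Glue the roots into a Morse gradient flow, and form a skew product.
4. Lift to a solenoid and apply an invariant graph lemma [IN1].
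5. Prove by induction on finite nets that the projected graph fills a strip.
6. Conjugate every nearby map to a skew product, using the persistence theory of [HPS, IKS, IN2].

Minkov, Okunev and Shilin [MOS] avoid step 6 in a related problem by using cone fields. Their maps have large degree and folds, and in higher dimensions they use Volk's box. They show that the attractor contains a strip. They do not show that it is a region, or construct an SRB measure.

### What is new

The first new ingredient is the example. Its fibre maps are homotheties. The $2^d$ translations needed to cover a cube are placed on $2^d$ branches of a single iterate. This gives a solid torus $U$ with
$$U\subset F^k(U),$$
in every dimension and every degree $m\ge2$. It replaces steps 1–3.

The second is the way the theorem is deduced. An explicit series defines a factor map onto $\theta\mapsto m\theta$ whose fibres are contracted. Nothing else about the geometry of these fibres is needed. The identity $A=\overline{\bigcup_n F^{kn}(U)}$ follows at once, and the measure is analysed on the circle. This replaces steps 4–6.

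The argument also treats a point passed over in [V]. There the SRB property is transported by a homeomorphism, which need not preserve null sets. Lemma 4 below works with Lebesgue measure directly.

The general techniques are classical. Covering conditions come from the theory of blenders [BD, NP], and a self-covering set is used in [BKRU, Lemma 7.7]. The series is Franks's semiconjugacy [F]. Section 4 adapts Rényi's distortion argument [R], and its conclusion is of the kind familiar for hyperbolic attractors [B1]. We prove everything we need, using only calculus, basic measure theory and Birkhoff's ergodic theorem.

## 2. A solid torus that covers itself

Identify an open ball in the interior of $M$ with $\mathbb R^d$. We use the maximum norm on $\mathbb R^d$ and $\mathbb R^{1+d}$, and the associated operator norms. Put
$$h(\theta)=m\theta,\qquad B=[-1,1]^d,\qquad D=S^1\times B,\qquad \Sigma=S^1\times\{0\},$$
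$$k=2d+5,\qquad \lambda=(3/4)^{1/k},\qquad \varepsilon=(1-\lambda)/2,\qquad \sigma=\lambda+\varepsilon .$$
Then $\varepsilon<1/8$, $\sigma=1-\varepsilon$ and $m-\varepsilon>1/\sigma$.

Let $\mathcal N$ be the set of $F\in C^1(X)$ whose restriction to $D$ lifts to a map of $\mathbb R\times B$ of the form
$$T(t,x)=(mt,\lambda x)+E(t,x),\qquad \sup|E|<\varepsilon,\quad \sup\|DE\|<\varepsilon, \tag{1}$$
where $E$ is $1$-periodic in $t$. The set $\mathcal N$ is open. Since $\lambda+\varepsilon<1$, the region $D$ is trapping for every $F\in\mathcal N$.

For a word $w=w_1\dots w_n$ in the digits $0,\dots,m-1$, let
$$[w]=\sum_{i=1}^n w_im^{-i}+[0,m^{-n}],$$
viewed in $\mathbb R$ or in $S^1$. On these arcs $h$ deletes the first digit, and $h^n[w]=S^1$.

**Lemma 1.** *There are an open cube $Q\subset B$ centred at $0$ and a non-empty open set $\mathcal O\subset\mathcal N$ such that $U=S^1\times Q$ satisfies $U\subset F^k(U)$ for all $F\in\mathcal O$.*

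**Proof.** For $s\in\{0,1\}^d$ let $v_s=((-1)^{s_1},\dots,(-1)^{s_d})$ and
$$I_s=[\,\underbrace{0\dots0}_{d+2}\;1\,0\;s_1\dots s_d\;1\,].$$
These words have length $k$ and the same last digit, so the closed arcs $I_s$ are pairwise disjoint. They lie in the open arc $L=(0,m^{-d-2})$. Every non-empty proper suffix of such a word has a $1$ among its first $d+2$ digits. Hence
$$h^j(I_s)\cap L=\emptyset\quad(0<j<k),\qquad h^k(I_s)=S^1. \tag{2}$$

Choose a smooth $g:S^1\to\mathbb R^d$ that vanishes outside $L$ and equals $v_s$ on $I_s$. For small $\delta>0$, define on $D$
$$F_0(\theta,x)=\bigl(m\theta,\ \lambda(x+\delta g(\theta))\bigr).$$
This map has the form (1). Its fibre map over $\theta$ is the homothety with ratio $\lambda$ and centre $c(\theta)=\lambda\delta g(\theta)/(1-\lambda)\in B$.

Extend each fibre map to $M$ as the time-one map of the vector field $(\log\lambda)\chi(x)(x-c(\theta))$. Here $\chi$ is smooth, has compact support in $\mathbb R^d$, and equals $1$ on $B$. The extended $F_0$ is a diffeomorphism of $X$ followed by $h\times\mathrm{id}$. So it is an $m$-fold covering, and $F_0\in\mathcal N$.

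By (2), for $\theta\in I_s$ and $x\in B$,
$$F_0^k(\theta,x)=\bigl(m^k\theta,\ \tfrac34(x+\delta v_s)\bigr). \tag{3}$$
Taking $Q=(-2\delta,2\delta)^d$, we obtain
$$F_0^k(U)\supset S^1\times\bigcup_s\tfrac34(Q+\delta v_s)=S^1\times\bigl(-\tfrac94\delta,\tfrac94\delta\bigr)^d\supset\overline U .$$

Thus every point of $\overline U$ equals $F_0^k(z)$ for some $z\in U$, and $DF_0^k(z)$ is invertible. By the inverse function theorem, a fixed neighbourhood of that point lies in $F^k(U)$ for all $F$ sufficiently $C^1$-close to $F_0$. Since $\overline U$ is compact, a small neighbourhood $\mathcal O$ of $F_0$ works. ∎

## 3. The attractor is a region

Fix $F\in\mathcal O$, with lift $T$ as in (1). From now on we regard $F$ as a map of $D$ into itself.

Let $E_1$ be the first coordinate of $E$. For $z=(t,x)\in\mathbb R\times B$ put
$$p(z)=t+\sum_{j\ge0}m^{-j-1}E_1(T^jz).$$
The series converges uniformly, so $p$ is continuous. Directly from the formula,
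$$p\circ T=mp,\qquad p(t+1,x)=p(t,x)+1,\qquad |p(t,x)-t|\le\varepsilon. \tag{4}$$

**Lemma 2.** *If $|p(z)-p(z')|\le m^{-n}$, then*
$$|T^jz-T^jz'|\le2\max(\sigma^j,\sigma^{n-j})\qquad(0\le j\le n). \tag{5}$$
*Moreover, $p(\cdot,x)$ is an increasing homeomorphism of $\mathbb R$ for each $x\in B$.*

**Proof.** Write $\Delta_j=T^jz-T^jz'=(a_j,b_j)\in\mathbb R\times\mathbb R^d$. We always have $|b_j|\le2$. By (4), $|a_n|\le1+2\varepsilon$, so $|\Delta_n|\le2$. Since $E$ is $\varepsilon$-Lipschitz,
$$|a_{j+1}|\ge m|a_j|-\varepsilon|\Delta_j|,\qquad |b_{j+1}|\le\sigma|\Delta_j| .$$

Call $\Delta_j$ *horizontal* if $|a_j|\ge|b_j|$. In that case $\Delta_{j+1}$ is horizontal too, and $|\Delta_{j+1}|\ge|\Delta_j|/\sigma$. This leaves two cases.

* If $\Delta_j$ is horizontal, then $|\Delta_j|\le\sigma^{n-j}|\Delta_n|\le2\sigma^{n-j}$.
* Otherwise none of $\Delta_0,\dots,\Delta_j$ is horizontal, and $|\Delta_j|=|b_j|\le\sigma^j|b_0|\le2\sigma^j$.

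This proves (5).

If $p(t,x)=p(t',x)$, the first case with $j=0$ gives $|t-t'|\le2\sigma^n$ for every $n$. So $p(\cdot,x)$ is injective. It is also continuous and within $\varepsilon$ of the identity, hence an increasing homeomorphism. ∎

By (4), $p$ descends to a continuous map $D\to S^1$, still denoted by $p$. It satisfies
$$p\circ F=h\circ p,\qquad p|_\Sigma:\Sigma\to S^1\text{ is a homeomorphism},\qquad \operatorname{diam}F^j(p^{-1}\theta)\le2\sigma^j. \tag{6}$$
For the last statement, lift two points of $p^{-1}\theta$ to points with equal values of $p$, and let $n\to\infty$ in (5).

**Proof of (a).** The sets $F^{kn}(U)$ are connected and open, because a covering is an open map. By Lemma 1 they increase with $n$. So their union $W$ is connected and open.

The sets $F^{kn}(D)\supset F^{kn}(U)$ decrease to $A$, so $W\subset A$.

Every fibre of $p$ meets $\Sigma\subset U$. By (6), every point of $A\subset F^{kn}(D)$ therefore lies within $2\sigma^{kn}$ of $F^{kn}(\Sigma)\subset W$. This holds for all $n$, so $A=\overline W$. ∎

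## 4. The measure

We write $P\asymp P'$ if $C^{-1}P'\le P\le CP'$, where $C$ is independent of the words, sets, points and times involved.

Call a non-atomic probability measure $\nu$ on $S^1$ *quasi-Bernoulli* if, for all words $w,w'$,
$$\nu[w]>0\qquad\text{and}\qquad\nu[ww']\asymp\nu[w]\,\nu[w'].$$

**Lemma 3.** *Let $\omega$ be a probability measure on $D$ such that $\nu=p_*\omega$ is quasi-Bernoulli. Then there is an ergodic $F$-invariant probability measure $\mu$ with support $A$ whose basin has full $\omega$-measure.*

**Proof.** An inequality between finite non-atomic measures that holds on all arcs $[w]$ holds on all open sets, and hence on all Borel sets. So for every word $w$ of length $n$ and every Borel set $Y$,
$$\nu([w]\cap h^{-n}Y)\asymp\nu[w]\,\nu(Y). \tag{7}$$
Summing over $w$ gives $h^n_*\nu\asymp\nu$.

If $h^{-1}Y=Y$, then (7) says that $\nu(Z\cap Y)\asymp\nu(Z)\nu(Y)$ for all $Z=[w]$, and hence for all Borel $Z$. Taking $Z=S^1\setminus Y$ gives $\nu(Y)\in\{0,1\}$. Thus $h$-invariant Borel functions are constant $\nu$-almost everywhere.

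Let $\mu$ be a weak limit point of $\frac1N\sum_{n<N}F^n_*\omega$. It is invariant, so it is carried by every $F^n(D)$ and hence by $A$. Since $p_*F^n_*\omega=h^n_*\nu\asymp\nu$, we have $p_*\mu\asymp\nu$.

*Support.* Let $V$ be an open neighbourhood of a point $a\in A$. For every $n$ we can write $a=F^n(z)$ with $z\in D$. If $n$ is large, (6) shows that $F^{-n}V$ contains the whole fibre of $p$ through $z$. By compactness of $D$, it then contains $p^{-1}I$ for some open arc $I$. Hence
$$\mu(V)=\mu(F^{-n}V)\ge p_*\mu(I)>0,$$
and $\operatorname{supp}\mu=A$.

*Basin and ergodicity.* Let $\psi$ be continuous, and let $\psi^+$ and $\psi^-$ be the upper and lower limits of its Birkhoff averages. These functions are $F$-invariant, and by (6) they are constant on fibres of $p$. So $\psi^\pm=\varphi^\pm\circ p$, where $\varphi^\pm=\psi^\pm\circ(p|_\Sigma)^{-1}$ are $h$-invariant Borel functions.

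The functions $\varphi^\pm$ equal constants $c^\pm$ outside a $\nu$-null set. Therefore $\psi^\pm=c^\pm$ both $\omega$-almost everywhere and $\mu$-almost everywhere. Birkhoff's theorem for $\mu$ gives $c^+=c^-=\int\psi\,d\mu$.

Letting $\psi$ run through a countable dense set, we see that the basin of $\mu$ has full measure for both $\omega$ and $\mu$. The latter means that $\mu$ is ergodic. ∎

**Proof of (b).** Apply Lemma 3 to the measure on $\Sigma$ that $p$ sends to Lebesgue measure on $S^1$. ∎

Part (c) follows from Lemma 3 and the next lemma, which is the only place where the Hölder condition is used.

**Lemma 4.** *If $F$ is $C^{1+\alpha}$ and $\omega$ is normalized Lebesgue measure on $D$, then $\nu=p_*\omega$ is quasi-Bernoulli.*

**Proof.** For $z\in\mathbb R\times B$ and a slope $u\in B$, write $z_n=T^nz$ and
$$DT^n(z)(1,u)=J_n(z,u)\cdot(1,u_n).$$
By (1), $J_1\ge m-\varepsilon>1/\sigma$ and $u_1\in B$. So these quantities are defined for all $n$. They are $1$-periodic in $t$, and
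$$J_{n+n'}(z,u)=J_n(z,u)\,J_{n'}(z_n,u_n). \tag{8}$$

*Distortion.* We claim that
$$J_n(z,u)\asymp J_n(z',u')\qquad\text{if }|p(z)-p(z')|\le m^{-n}\text{ and }u,u'\in B. \tag{9}$$
Put
$$e_j=\|DT(z_j)-DT(z'_j)\|,\quad r_j=|u_j-u'_j|,\quad q_j=J_1(z_j,u_j),\quad q'_j=J_1(z'_j,u'_j).$$
By (5) and the Hölder continuity of $DT$, the sum $\sum_{j<n}e_j$ is bounded by a constant depending only on $F$. Comparing the two components of $DT(z_j)(1,u_j)$ and $DT(z'_j)(1,u'_j)$ gives
$$|q_j-q'_j|\le\varepsilon r_j+e_j,\qquad |q_ju_{j+1}-q'_ju'_{j+1}|\le\sigma r_j+e_j .$$
Since $|u'_{j+1}|\le1$ and $\sigma+\varepsilon=1$, it follows that $q_jr_{j+1}\le r_j+2e_j$. Hence
$$r_{j+1}\le\sigma r_j+2e_j .$$
As $r_0\le2$, the sum $\sum_{j<n}r_j$ is uniformly bounded, and therefore so is $\sum_{j<n}|q_j-q'_j|$. Since $q_j,q_j'\ge1$, this last sum bounds $|\log J_n(z,u)-\log J_n(z',u')|$. This proves (9).

*Measure of an arc.* Let $w$ have length $n$, and let $x\in B$. By Lemma 2, $\{t:p(t,x)\in[w]\}$ is an interval $[t_0,t_1]$. The values of $p$ at $T^n(t_1,x)$ and $T^n(t_0,x)$ differ by exactly $1$. By (4), the difference of their first coordinates is
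$$\int_{t_0}^{t_1}J_n\bigl((t,x),0\bigr)\,dt\in[1-2\varepsilon,\,1+2\varepsilon].$$
The number $\nu[w]$ is the average of $t_1-t_0$ over $x\in B$. So (9) gives
$$\nu[w]\asymp\frac1{J_n(z,u)}\qquad\text{whenever }p(z)\in[w]+\mathbb Z\text{ and }u\in B. \tag{10}$$
In particular $\nu[w]>0$. Also $\nu$ has no atoms, because $J_n\ge\sigma^{-n}$.

Finally, choose $z$ with $p(z)\in[ww']$. Then $p(z)\in[w]$ and $p(z_n)\in[w']+\mathbb Z$. By (8) and (10), $\nu[ww']\asymp\nu[w]\,\nu[w']$. ∎

This completes the proof of the Theorem.

**Remark.** Volk also states a version for skew products over $h$ whose $C^1$ fibre maps depend only continuously on $\theta$. It follows in the same way. Let the fibre maps be uniformly $C^1$-close to those of $F_0$. By (3), the fibre map of $F^k$ over any $\theta\in I_s$ sends $Q$ over the closed orthant of $\overline Q$ in the direction $v_s$. So $U\subset F^k(U)$. The map $F$ is open on $\operatorname{int}D$, and (6) holds with $p(\theta,x)=\theta$. Lebesgue measure on $D$ projects to Lebesgue measure on $S^1$. Hence the proof of (a) and Lemma 3 give a massive attractor, without Lemmas 2 and 4.

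## Appendix. The smoothness convention cannot be dropped

This appendix is not used in the proof of the Theorem.

**Proposition.** *Let $F(\theta,x)=(h\theta,f_\theta(x))$ be a $C^1$ map whose fibre maps are diffeomorphisms of $M$. Then every neighbourhood of $F$ in $C^1(X)$ contains a map with no massive attractor.*

**Proof.** It suffices to find a $C^1$ circle map $\tilde h$, arbitrarily $C^1$-close to $h$, and a compact nowhere dense set $K$ of positive length with $\tilde h(K)\subset K$.

Indeed, $\tilde h$ is then expanding, so every arc meets $\bigcup_n\tilde h^{-n}K$ in positive length. For the covering $(\tilde h\theta,f_\theta(x))$, every region therefore contains a set of positive volume whose orbits eventually stay in $K\times M$. A measure whose basin contains almost all of that region is supported in $K\times M$, which has empty interior.

The set $K$ is an analogue of Bowen's fat horseshoe [B2]. We build it by Denjoy's method of inserting intervals. Fix a large $N$, and then take $\beta=m-\eta$ with $\eta>0$ small. Let $b(t)=\beta t\bmod1$ on $[0,1)$. Let $Z_n$ be the set of points that first reach $0$ at time $n$, so that $Z_0=\{0\}$. These sets have three properties.

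* Their union is dense, because $b$ expands.
* By induction, $Z_n\cup\{0\}$ is $\beta^{-n}$-separated in $[0,1)$. So $\#Z_n\le\beta^n$.
* We have $\max Z_n\le(m-1)(\beta^{-1}+\dots+\beta^{-n})$, and this bound tends to $1-m^{-n}$ as $\eta\to0$.

Put $\ell_n=\beta^{-n}(1+n/N)^{-2}$. By dominated convergence,
$$S=\sum_{n\ge1}\ell_n\,\#\bigl(Z_n\cap[1-\eta,1)\bigr)\longrightarrow0\qquad(\eta\to0).$$
So $\kappa=\eta/(\beta-1-S)$ is positive for small $\eta$.

Replace each $z\in Z_n$, $n\ge0$, by an arc $\Gamma_z$ of length $\kappa\ell_n$. This produces a circle of finite length. The complement $K$ of the interiors of the inserted arcs is compact, nowhere dense, and of length $1$.

Define $\tilde h$ to follow $b$ on $K$, and to map $\Gamma_z$ increasingly onto $\Gamma_{b(z)}$ for $z\ne0$. Let it map $\Gamma_0$ across the jump of $b$, that is, onto the whole arc lying over $[1-\eta,1]$. That arc has length $\eta+\kappa+\kappa S=\beta\kappa$. Then $\tilde h$ is continuous of degree $m$ and fixes the right endpoint of $\Gamma_0$. It maps $K$ into $K$, locally multiplying length on $K$ by $\beta$.

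The mean slope of $\tilde h$ is $\beta$ on $\Gamma_0$. On $\Gamma_z$ with $z\in Z_n$, $n\ge1$, it is $\ell_{n-1}/\ell_n=\beta+O(1/(N+n))$. Choose $\tilde h$ on each inserted arc to have a continuous derivative $G$ that equals $\beta$ at the endpoints and satisfies $G=\beta+O(1/(N+n))$. Put $G=\beta$ on $K$.

The function $G$ is continuous, and every short arc $Y$ has image of length $\int_YG$. Hence $\tilde h$ is $C^1$ with derivative $G$. Rescale the circle to length $1$, with the fixed point as origin. Since $|\tilde h'-m|\le\eta+O(1/N)$, the map $\tilde h$ is as $C^1$-close to $h$ as we wish. ∎
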